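\documentclass[11pt,aps,pra,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\sd}{\sigma^\dagger}
\newcommand{\ts}{\tilde\sigma}

\begin{document}
\title{Charging of a Quantum Battery by an Arbitrary Quantum Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much energy a pulse of light can store in a harmonic-oscillator battery through a two-level charger. Optimal pulses are known for one and two photons. Here we allow every state of light and every pulse duration. If the charger has any loss to its environment, the optimal stored energy grows only as $N^{2/3}$ with the mean photon number $N$, so the efficiency that is attainable with one photon is lost for large pulses. We prove an upper bound with an explicit prefactor and construct a coherent pulse whose ergotropy comes within a constant factor of it. Without loss, an entangled $N$-photon pulse stores all $N$ quanta, while classical light remains limited to order $N^{2/3}$. We also obtain the minimum time for storing all $N$ photons. To leading order it is $N$ times twice the lifetime of the charger, and no modulation of the charger--battery coupling shortens it.
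\end{abstract}

\maketitle

\section{Introduction}

A quantum battery is a quantum system that stores energy for later extraction as work~\cite{Alicki,Campaioli}. Its performance is measured by the stored energy, by the extractable part of that energy (the ergotropy~\cite{Allahverdyan}), and by the charging time. When the energy is supplied by light, one may ask whether nonclassical states do better than a laser. This has been examined for batteries charged by a cavity mode~\cite{Andolina}.

For travelling light, it is well established that a photon is best absorbed when it is the time reverse of an emitted photon~\cite{Gorshkov,Stobinska}. The excitation of a bare atom by multiphoton pulses has also been studied~\cite{Baragiola,Rag}. Darsheshdar and Moniri~\cite{DM} considered a two-level system (TLS) that passes the absorbed energy on to a harmonic oscillator (HO). They showed that one photon is stored with probability at most $\eta$, the fraction of the TLS decay that enters the pulse channel. They also found the pulse that attains this value and its minimum duration. With Khanbekyan~\cite{DMK}, they then showed that two photons are both stored with optimal probability $\eta^2$. These results leave open how much energy a large pulse can store when $\eta<1$. Complete storage is then very unlikely, but a fixed fraction of the photons might still be stored.

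In this work we show that this is impossible, and we determine the true growth law. For every $\eta<1$, the optimum over all states of light is of order $N^{2/3}$ quanta. Quantum light therefore beats classical light by an unbounded factor when $\eta=1$, and by at most a constant factor when $\eta<1$. Lossy interferometry shows a similar collapse of a quantum advantage~\cite{Demkowicz}. The main results are Eqs.~\eqref{upper}, \eqref{classical} and \eqref{lower}. The minimum charging time is given in Eq.~\eqref{tmin}.

\paragraph*{Experimental platforms.}
The model describes, for example, an artificial atom coupled both to a transmission line and to a long-lived resonator. The pulse that attains the $N^{2/3}$ law is a modulated coherent field, so it needs no photon source. As usual for this model, all Rabi frequencies must remain small compared with the transition frequency.

\section{Theoretical Framework}

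We use the resonant model of Ref.~\cite{DM}, with $\hbar=1$. Let $\sigma=\ket g\bra e$ and $Z=[\sd,\sigma]$, and let $b$ be the annihilation operator of the HO, of frequency $\omega_b$. The TLS decays into the pulse channel at rate $\Gamma>0$ and into the environment at rate $\Gamma_\perp\ge0$. We write
\begin{equation}
H=f(\sd b+\sigma b^\dagger),\qquad \gamma=\frac{\Gamma+\Gamma_\perp}{2},\qquad \eta=\frac{\Gamma}{\Gamma+\Gamma_\perp},
\end{equation}
with $f>0$. In It\^o form~\cite{HP,GC}, the joint evolution is
\begin{equation}\label{qsde}
dU=\Big[(-iH-\gamma\sd\sigma)\,dt+\sqrt\Gamma\,(\sigma\,dA^\dagger-\sd dA)+\sqrt{\Gamma_\perp}\,(\sigma\,dC^\dagger-\sd dC)\Big]U,
\end{equation}
where $dA$ and $dC$ are the increments of the pulse and environment fields. The TLS and HO start in $\ket{g,0}$ and the environment starts in the vacuum. The state of the pulse is arbitrary.

The stored energy is $E=\omega_b\langle b^\dagger b\rangle$. The ergotropy $W$ is the largest energy that a unitary on the HO can extract. A displacement extracts $\omega_b|\langle b\rangle|^2$, so
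\begin{equation}\label{erg}
\omega_b|\langle b\rangle|^2\le W\le E .
\end{equation}
Let $E_{\max}(N)$ and $W_{\max}(N)$ be the suprema over all charging times and all pulses with mean photon number at most $N$. Let $E_{\rm cl}(N)$ and $W_{\rm cl}(N)$ be the same suprema over classical pulses, meaning mixtures of coherent states of any shapes. In asymptotic statements, $f$, $\Gamma$ and $\Gamma_\perp$ are fixed and $N\to\infty$.

The TLS couples only to the field combination $\sqrt\eta\,A+\sqrt{1-\eta}\,C$, which carries a fraction $\eta$ of the incident photons on average. The bound of Ref.~\cite{DM} therefore extends at once to
\begin{equation}\label{linear}
E_{\max}(N)\le\eta N\omega_b .
\end{equation}
This is the benchmark that we improve.

\section{Optimal Battery Efficiency}

\subsection{Bound on the Stored Energy}

Suppose that $\Gamma_\perp>0$. Appendix~\ref{app:upper} proves that
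\begin{equation}\label{upper}
\boxed{\;\frac{E_{\max}(N)}{\omega_b}\le 3n_*+O(N^{1/3}\ln N),\qquad n_*=\left[\frac{\Gamma N}{(1-\eta)f}\right]^{2/3}.\;}
\end{equation}
The efficiency $E_{\max}/(N\omega_b)$ thus tends to zero, and Eq.~\eqref{linear} overestimates the optimum by a factor that grows at least as $N^{1/3}$.

Rare events do not circumvent the bound. For a pulse with at most $N$ photons, at any time and for all $y\ge0$,
\begin{equation}\label{tail}
\mathrm{Prob}\big[b^\dagger b\ge3n_*+y\big]\le C N^3\exp\!\left(-\frac{\gamma y}{f\sqrt{n_*}}\right)
\end{equation}
for large $N$, where $C$ depends only on $f$, $\Gamma$ and $\Gamma_\perp$.

The following picture, which is not used in the proof, explains the exponent. A battery with $n$ quanta drives the TLS at the Rabi frequency $2f\sqrt n$ and saturates it. A saturated TLS absorbs net energy only from light that is correlated with its state, and emission into the environment destroys such correlations. Polarizing the TLS again takes a field comparable to that of the battery, that is, a photon flux of order $f^2n/\Gamma$. This flux produces a charging rate of order $f\sqrt n$. Each quantum therefore costs about $f\sqrt n/\Gamma$ photons, and $n$ quanta cost about $fn^{3/2}/\Gamma$.

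Equation~\eqref{upper} also bounds classical light, even without loss. A coherent pulse of amplitude $\alpha(t)$ is equivalent to a vacuum input together with the Hamiltonian $\varepsilon\sd+\varepsilon^*\sigma$, where $\varepsilon=-i\sqrt\Gamma\alpha$~\cite{Mollow}. The battery dynamics then depends only on $\varepsilon$, $f$ and $\gamma$. It is unchanged if we replace $\eta$ by any $\eta'\in(0,1)$ at fixed $\gamma$ and rescale $\alpha$ so that $\varepsilon$ is fixed. This rescaling preserves $\Gamma N$. Applying Eq.~\eqref{upper} and letting $\eta'\to0$ after $N\to\infty$ gives, for every $\Gamma_\perp\ge0$,
\begin{equation}\label{classical}
\frac{E_{\rm cl}(N)}{\omega_b}\le\big[3+o(1)\big]\left(\frac{\Gamma N}{f}\right)^{2/3}.
\end{equation}

\subsection{Optimal Pulse Shape}

The exponent $2/3$ is attained by a coherent pulse of the form
\begin{equation}\label{pulse}
\varepsilon(t)=if^2st+\varepsilon_0(t),\qquad 0\le t\le T .
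\end{equation}
The linear ramp cancels the mean field that the battery exerts on the TLS. It uses the known equivalence between driving the atom and displacing the cavity~\cite{Alsing,Fischer}. The term $\varepsilon_0$ is a periodic train of short pulses that carries a small fraction of the photons. It holds the mean dipole $\langle\sigma\rangle$ at a value $s$ close to $1/(2\sqrt2)$, despite the quantum fluctuations of the battery. The battery amplitude then grows as $-ifst$. Appendix~\ref{app:coherent} specifies $\varepsilon_0$ and proves, for every $\Gamma_\perp\ge0$, that
\begin{equation}\label{lower}
\boxed{\;\frac{W_{\rm cl}(N)}{\omega_b}\ge\left[\left(\frac98\right)^{1/3}-o(1)\right]\left(\frac{\Gamma N}{f}\right)^{2/3}.\;}
\end{equation}
For $\eta<1$, all four quantities $E_{\max}$, $W_{\max}$, $E_{\rm cl}$ and $W_{\rm cl}$ are therefore of order $N^{2/3}$. Asymptotically, no state of light beats these coherent pulses by more than the factor $[24/(1-\eta)^2]^{1/3}$.

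The lossless case is different. Let $G_n$ solve $\ddot G_n+\gamma\dot G_n+nf^2G_n=0$ with $G_n(0)=0$ and $\dot G_n(0)=1$. Among $N$-photon pulses supported in $[-T,0]$, the probability of reaching $\ket{g,N}$ at time $0$ is maximized by the wave function
\begin{equation}\label{fock}
\phi_{\rm opt}(t_1,\dots,t_N)\propto\prod_{n=1}^NG_n(t_{n+1}-t_n),\qquad -T<t_1<\dots<t_N<t_{N+1}=0 .
\end{equation}
The maximum is $\eta^Nq_N(T)$, where $q_N(T)\to1$ as $T\to\infty$ (Appendix~\ref{app:time}). For $N=1,2$ these are the pulses of Refs.~\cite{DM,DMK}, and the extension to all $N$ uses the same Cauchy--Schwarz argument. At $\eta=1$ it gives $E_{\max}(N)=W_{\max}(N)=N\omega_b$ for integer $N$. The growth of the optimal energy and ergotropy is thus as follows.
\begin{center}
\begin{tabular}{l|cc}
 & \quad classical light\quad & \quad arbitrary light\quad\\ \hline
$\Gamma_\perp=0$ & $N^{2/3}$ & $N$\\
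$\Gamma_\perp>0$ & $N^{2/3}$ & $N^{2/3}$
\end{tabular}
\end{center}

\subsection{Minimum-Time Charging and Power}

Fix $q\in(0,1)$. Let $T_{\min}$ be the shortest duration of an $N$-photon pulse that reaches $\ket{g,N}$ with probability $q\eta^N$. Appendix~\ref{app:time} shows that
\begin{equation}\label{tmin}
N-O\big(\sqrt{N\ln N}\big)\le\gamma T_{\min}\le N+O\big(\sqrt N\big).
\end{equation}
The upper bound is attained by Eq.~\eqref{fock} at any constant $f$. The lower bound holds for every real, piecewise continuous coupling $f(t)$, however large, with a constant that depends only on $q$. Without loss, the optimal power for complete storage therefore tends to $\omega_b\Gamma/2$.

The pulse~\eqref{pulse} is less efficient but much faster. It stores $n$ quanta in a time $[2\sqrt2+o(1)]\sqrt n/f$. Every pulse obeys $d\langle b^\dagger b\rangle/dt\le2f\langle b^\dagger b\rangle^{1/2}$ and so needs at least $\sqrt n/f$. With loss, a single pulse family is thus optimal up to constants in both photon number and power.

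\section{Conclusion and Outlook}

We have determined the growth of the energy that arbitrary light can store in an oscillator through a two-level charger. Without loss, quantum light stores $N$ quanta and classical light stores order $N^{2/3}$. With any loss, both store order $N^{2/3}$. We have also found the leading term of the minimum time for complete storage.

The exponent is exact, but the prefactor is not determined. In units of $(\Gamma N/f)^{2/3}$, it lies between $(9/8)^{1/3}\simeq1.04$ and $3(1-\eta)^{-2/3}$. We have not shown that the dependence on $1-\eta$ is necessary. The $N^{2/3}$ law also assumes a fixed resonant coupling. It suggests that a large and efficient battery needs a coupling that is reduced as the battery fills.

\appendix

\section{A Norm Bound for Arbitrary Input Light}\label{app:lemma}

The tool is Stein--Hirschman interpolation~\cite{Hirschman,Stein} between a propagator and its partial transpose. Interpolating between the two operator orderings is the idea behind Pisier's operator Hilbert space~\cite{Pisier}. See Ref.~\cite{SBT} for uses of Hirschman's inequality in quantum information.

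Fix a point $z_0$ in the strip $|\mathrm{Re}\,z|<1$. Write boundary points as $z=x+iy$ with $x=\pm1$, and let $\langle\cdot\rangle_\partial$ be the average over the boundary with the harmonic measure of $z_0$. This probability measure has finite moments of all orders. For $z_0=0$ its density on each line is $\frac14\,\mathrm{sech}(\pi y/2)$, and $\langle|z|^2\rangle_\partial=2$. For any vector-valued polynomial $v(z)$, the function $\ln\|v\|$ is subharmonic and grows at most logarithmically, so
\begin{equation}\label{hirschman}
\ln\|v(z_0)\|\le\big\langle\ln\|v\|\big\rangle_\partial .
\end{equation}

Let $\mathsf F,\mathsf R,\mathsf L,\mathsf J,\mathsf Y$ be polynomials in $z$ whose coefficients are operators on a $d$-dimensional system, with $\mathsf Y(z_0)=0$. The coefficients of $\mathsf F$ may be piecewise continuous in time. With the environment in the vacuum, let $V(t)$ solve
\begin{equation}\label{general}
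dV=\big[\mathsf F\,dt+\mathsf R\,dA+\mathsf L\,dA^\dagger+\mathsf J\,dC^\dagger\big]_{z=z_0}V,\qquad V(0)=1 .
\end{equation}
On the boundary, put $(PQ)_x=\frac12\{P,Q\}+\frac x2[P,Q]$. This equals $PQ$ for $x=1$ and $QP$ for $x=-1$. Define
\begin{equation}
X_0=\mathsf F+\mathsf F^\dagger+(\mathsf L^\dagger\mathsf L)_x+(\mathsf J^\dagger\mathsf J)_x,\qquad
X_1=\mathsf R+\mathsf L^\dagger+(\mathsf J^\dagger\mathsf Y)_x .
\end{equation}

\begin{lemma}
Suppose that $X_0(z)\le a(z)$ on the boundary at all times, where $a$ is real, continuous and polynomially bounded. For every $\nu>0$, the restriction of $V(t)$ to states with at most $N$ pulse photons satisfies
\begin{equation}\label{lemma}
\|V(t)\|^2\le d^2\exp\Big[t\,\big\langle a+\|X_1\|^2/\nu\big\rangle_\partial+N\big\langle\|\mathsf Y\|^2+\nu\big\rangle_\partial\Big].
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,t]$ into bins of width $\delta$. For each bin define
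\begin{equation}
M(z)=\begin{pmatrix}1+\delta\mathsf F&\sqrt\delta\,\mathsf R\\ \sqrt\delta\,\mathsf L&1\\ \sqrt\delta\,\mathsf J&\mathsf Y\end{pmatrix}.
\end{equation}
The columns label an incoming bin that is empty or holds one pulse photon. The rows label an outgoing bin that is empty, holds one pulse photon, or holds one environment photon. Let $V_\delta(z)$ be the time-ordered product of these operators. Between finite-photon states with continuous wave functions, the matrix elements of $V_\delta(z_0)$ are Riemann sums for the time-ordered integrals that solve Eq.~\eqref{general}. This is the standard time-bin limit~\cite{AP}. Norm bounds survive a weak limit, so it suffices to prove Eq.~\eqref{lemma} for $V_\delta(z_0)$, up to an error $O(\delta)$ in the exponent.

On the line $x=1$,
\begin{equation}\label{block}
M^\dagger M=\begin{pmatrix}1+\delta X_0+O(\delta^2)&\sqrt\delta X_1+O(\delta^{3/2})\\ \sqrt\delta X_1^\dagger+O(\delta^{3/2})&1+\mathsf Y^\dagger\mathsf Y+O(\delta)\end{pmatrix},
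\end{equation}
with remainders bounded by polynomials in $|z|$. Using $2\sqrt\delta\,|\langle u,X_1v\rangle|\le\delta\|X_1\|^2\|u\|^2/\nu+\nu\|v\|^2$, we obtain
\begin{equation}\label{onebin}
M^\dagger M\le e^{\delta a'}\,\mathrm{diag}(1,e^{b'}),\qquad a'=a+\frac{\|X_1\|^2}{\nu}+O(\delta),\qquad b'=\|\mathsf Y\|^2+\nu+O(\delta),
\end{equation}
with $b'\ge0$. Hence $M$ is a contraction times $e^{\delta a'/2}\mathrm{diag}(1,e^{b'/2})$. The latter factor acts on its own bin only and commutes with the operators of all other bins. On states with at most $N$ photons, it follows that $\|V_\delta(z)\|^2\le e^{ta'+Nb'}$.

On the line $x=-1$, transpose the system indices only. The partial transpose of $V_\delta$ is the product, in reverse order, of the matrices $M$ with each entry transposed. For these matrices, Eq.~\eqref{block} holds with $X_0$ and $X_1$ replaced by the transposes of their $x=-1$ versions, and with $\mathsf Y^\dagger\mathsf Y$ replaced by $(\mathsf Y\mathsf Y^\dagger)^T$. Transposition preserves norms and operator inequalities. The partial transpose of $V_\delta(z)$ therefore obeys the same bound.

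Now fix a normalized pulse state $\psi$ with at most $N$ photons, and let
\begin{equation}
h(z)=\sum_{i,j=1}^d\big\|\bra jV_\delta(z)\ket i\,\psi\big\|^2 .
\end{equation}
Partial transposition does not change $h$, so $h\le d\,e^{ta'+Nb'}$ on both lines. Since $h$ is the squared norm of a vector-valued polynomial, Eq.~\eqref{hirschman} gives $h(z_0)\le d\,e^{\langle ta'+Nb'\rangle_\partial}$. Finally, a general unit vector is $\sum_i\ket i\psi_i$ with $\sum_i\|\psi_i\|\le\sqrt d$. The triangle inequality supplies the second factor of $d$.
\end{proof}

\section{Proof of the Bound on the Stored Energy}\label{app:upper}

Assume first that the pulse has at most $N$ photons. We may truncate the HO at $N$ quanta, so that $d=2N+2$. Let $\mathcal N=b^\dagger b+\sd\sigma$ and
\begin{equation}
\theta=\frac{\gamma}{f\sqrt{n_*}} ,
\end{equation}
which is small for large $N$. In Secs.~\ref{sub1} and \ref{sub2}, $O(\cdot)$ refers to the operator norm and its constants are purely numerical.

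\subsection{Weighted dynamics}\label{sub1}

Let $\Pi$ project onto the levels $\mathcal N\le n_*$ and onto the state $\ket{e,N}$, which is never populated. Each remaining level $\mathcal N=n$ has the basis $\{\ket{e,n-1},\ket{g,n}\}$. In terms of Pauli matrices $\Sigma_{x,y,z}$ in this basis, $H=f\sqrt n\,\Sigma_x$ and $Z=\Sigma_z$. Define a Hermitian operator $K$ that vanishes on the range of $\Pi$ and, on each remaining level, is
\begin{equation}
K=k_n\Sigma_y,\qquad \sinh2k_n=-\frac{\gamma}{2f\sqrt n}.
\end{equation}
Then $\|K\|\le\theta/4$. Moreover $K=\sd B+\sigma B^\dagger$, where $B=-i\sum_nk_n\ket{n-1}\bra n$ acts on the HO alone. Put
\begin{equation}
\Xi=e^{\theta\mathcal N/2}e^{K},\qquad \Theta=\frac\theta4Z+K,\qquad D=[\Theta,\sd],\qquad \ts=\Xi\sigma\Xi^{-1}.
\end{equation}
Because $Z$ and $K$ anticommute, $\|\Theta\|^2\le\theta^2/8$. Expanding the exponentials gives
\begin{equation}\label{expand}
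\ts=\sigma-D^\dagger+O(\theta^2),\qquad \Xi\sd\Xi^{-1}=\sd+D+O(\theta^2).
\end{equation}
We also have $\ts=e^{-\theta/2}[\sigma+ZB+O(\theta^2)]$ and $\{\sd,Z\}=0$. Hence
\begin{equation}\label{anti}
\{\ts^\dagger,\ts\}=e^{-\theta}+O(\theta^2).
\end{equation}

Let $V$ be the propagator of Eq.~\eqref{qsde} with an added damping term $-\gamma\Pi\,dt$. Then $\Xi V\Xi^{-1}$ has the form~\eqref{general}, with
\begin{equation}
\mathsf F_0=\Xi(-iH-\gamma\sd\sigma-\gamma\Pi)\Xi^{-1},\quad \mathsf R_0=-\sqrt\Gamma\,\Xi\sd\Xi^{-1},\quad \mathsf L_0=\sqrt\Gamma\,\ts,\quad \mathsf J_0=\sqrt{\Gamma_\perp}\,\ts .
\end{equation}
On a level outside $\Pi$,
\begin{equation}
\Xi H\Xi^{-1}=f\sqrt n\,(\Sigma_x\cosh2k_n-i\Sigma_z\sinh2k_n).
\end{equation}
By the choice of $k_n$, the Hamiltonian contributes $\gamma Z(1-\Pi)$ to $\mathsf F_0+\mathsf F_0^\dagger$. The commutator $[K,\sd\sigma]$ is anti-Hermitian and does not contribute. Using $2\sd\sigma=1+Z$, we find
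\begin{equation}\label{F0}
\mathsf F_0+\mathsf F_0^\dagger=-\gamma-\gamma(2+Z)\Pi+O(\gamma\theta^2)\le-\gamma+O(\gamma\theta^2).
\end{equation}

\subsection{The interpolating family}\label{sub2}

On the boundary of the strip, direct substitution of $x^2=1$ gives
\begin{equation}\label{ident}
xz=1+\frac{z^2-\bar z^2}{4},\qquad xz^2=p_1(z)+\overline{p_2(z)},
\end{equation}
where $p_1=z^3/6+4z/3$ and $p_2=z^3/6-2z/3$. Let $P=[\ts^\dagger,D^\dagger]$. We take $z_0=0$ and
\begin{align}
\mathsf Y&=-4\sqrt{\Gamma/\Gamma_\perp}\;z\,\Theta,\qquad \mathsf J=\mathsf J_0,\qquad \mathsf L=\mathsf L_0+\tfrac12\sqrt\Gamma\,z^2D^\dagger,\nonumber\\
\mathsf R&=\mathsf R_0+\sqrt\Gamma\,\big(2z\{\sd,\Theta\}-\tfrac12z^2D\big),\\
\mathsf F&=\mathsf F_0-\tfrac12\gamma z\,[\ts^\dagger,\ts]-\tfrac14\Gamma\big(z^2\{\ts^\dagger,D^\dagger\}+p_1P+p_2P^\dagger\big).\nonumber
\end{align}
At $z=0$ these reduce to the coefficients of $\Xi V\Xi^{-1}$. The operator $\mathsf Y$ scatters pulse photons into the environment. Its definition is the step that requires $\Gamma_\perp>0$.

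For $X_1$, Eq.~\eqref{expand} gives
\begin{align}
\mathsf R_0+\mathsf L_0^\dagger&=-2\sqrt\Gamma D+O(\sqrt\Gamma\theta^2),\\
(\mathsf J^\dagger\mathsf Y)_x&=\sqrt\Gamma\,\big(-2z\{\sd,\Theta\}+2xzD\big)+O(\sqrt\Gamma\theta^2|z|).
\end{align}
The anticommutator cancels against the one in $\mathsf R$. The total coefficient of $\sqrt\Gamma D$ is $-2-z^2/2+\bar z^2/2+2xz$, which vanishes by Eq.~\eqref{ident}. Since $|z|\ge1$ on the boundary,
\begin{equation}
X_1=O(\sqrt\Gamma\,\theta^2|z|).
\end{equation}

For $X_0$, we have exactly
\begin{align}
(\mathsf L^\dagger\mathsf L)_x+(\mathsf J^\dagger\mathsf J)_x={}&\gamma\{\ts^\dagger,\ts\}+\gamma x[\ts^\dagger,\ts]+\tfrac14\Gamma|z|^4(DD^\dagger)_x\nonumber\\
&+\tfrac14\Gamma\big(z^2\{\ts^\dagger,D^\dagger\}+xz^2P+\mathrm{h.c.}\big).
\end{align}
By Eq.~\eqref{ident}, the $z$-dependent part of $\mathsf F+\mathsf F^\dagger$ cancels the second and the last term. Equations~\eqref{anti} and \eqref{F0} then give
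\begin{equation}
X_0=\mathsf F_0+\mathsf F_0^\dagger+\gamma\{\ts^\dagger,\ts\}+\tfrac14\Gamma|z|^4(DD^\dagger)_x\le-\gamma\theta+O(\gamma\theta^2|z|^4).
\end{equation}

Let $a(z)$ be this last bound. Choose $\nu=C_1\theta^3$, with $C_1$ a sufficiently large numerical constant. For small $\theta$, we then have $\langle a+\|X_1\|^2/\nu\rangle_\partial\le-\gamma\theta/2$. In addition, $\langle\|\mathsf Y\|^2\rangle_\partial\le4\theta^2\Gamma/\Gamma_\perp$. The Lemma yields
\begin{equation}\label{decay}
\|\Xi V(t,t')\Xi^{-1}\|^2\le d^2e^{\mu N-\gamma\theta(t-t')/2},\qquad \mu=\frac{4\Gamma}{\Gamma_\perp}\theta^2+C_1\theta^3 .
\end{equation}

\subsection{Return to the physical dynamics}

Let $\Psi(t)$ be the true joint state, for a pulse starting at time $t_0$. Duhamel's formula gives
\begin{equation}
\Psi(t)=V(t,t_0)\Psi(t_0)+\gamma\int_{t_0}^tV(t,t')\,\Pi\,\Psi(t')\,dt' .
\end{equation}
In $\Psi(t')$, the environment modes that arrive after $t'$ are empty, and the later pulse modes hold at most $N$ photons. The earlier modes are spectators, so Eq.~\eqref{decay} applies. Also, $\Xi\Psi(t_0)=\Psi(t_0)$ and $\|\Xi\Pi\Psi(t')\|\le e^{\theta n_*/2}$. Integrating over $t'$, we obtain
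\begin{equation}
\|\Xi\Psi(t)\|\le d\,(1+4/\theta)\,e^{(\mu N+\theta n_*)/2},
\end{equation}
uniformly in $t$ and $t_0$.

The definitions of $\theta$ and $n_*$ give $4\theta^2N\Gamma/\Gamma_\perp=2\theta n_*$, and $N\theta^3$ does not depend on $N$. Therefore
\begin{equation}
\langle e^{\theta b^\dagger b}\rangle\le\|e^{-K}\Xi\Psi(t)\|^2\le CN^3e^{3\theta n_*}.
\end{equation}
Markov's inequality gives Eq.~\eqref{tail}. Jensen's inequality gives $\langle b^\dagger b\rangle\le3n_*+\theta^{-1}\ln(CN^3)$, and $\theta^{-1}=O(N^{1/3})$.

It remains to allow an indefinite photon number. Both $U$ and $b^\dagger b$ commute with the total excitation number, so $E$ is the average of the energies stored by the fixed-number components of the pulse. By the above, a $k$-photon component stores at most
\begin{equation}
3\left[\frac{\Gamma k}{(1-\eta)f}\right]^{2/3}+C'(1+k)^{1/3}\ln(1+k)
\end{equation}
quanta, where $C'$ is chosen large enough to cover small $k$ as well. This function is increasing and concave. Averaging over $k$ proves Eq.~\eqref{upper}.

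\section{Charging by a Coherent Pulse}\label{app:coherent}

\subsection{The pulse}

Fix $w\in(0,1)$ and $\zeta>0$. Set $\tau=\zeta/(f^2T)$, with $T$ large enough that $\gamma\tau\le1$. Let $\bm\sigma=(\sigma_x,\sigma_y,Z)$. The drive $H_0(t)=\varepsilon_0\sd+\varepsilon_0^*\sigma$ has period $\tau$. In each period it is off for a time $(1-w)\tau$. It then rotates the TLS by $\pi$ about the $x$ axis and by $2\arcsin(1/\sqrt3)$ about the $y$ axis, using two square pulses of length $w\tau/2$. Thus $|\varepsilon_0|\le\pi/(w\tau)$, and the propagator $u(t)$ of $H_0$ satisfies
\begin{equation}
u(\tau)=-i\,\bm m_0\cdot\bm\sigma,\qquad \bm m_0=\big(\sqrt{2/3},\,0,\,-\sqrt{1/3}\big).
\end{equation}
The operator $S(t)=u(t)(\bm m_0\cdot\bm\sigma)u(t)^\dagger=\bm m(t)\cdot\bm\sigma$ has period $\tau$. With a bar denoting the time average, define
\begin{equation}
r=-\frac{2\,\overline{m_z}}{1+\overline{m_z^2}},\qquad s=\frac r2\,(\overline{m_x}-i\,\overline{m_y}).
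\end{equation}
These numbers depend only on $w$. Since $\bm m(t)=\bm m_0$ while the drive is off, $r\to\sqrt3/2$ and $s\to1/(2\sqrt2)$ as $w\to0$.

Apply the pulse~\eqref{pulse} and displace the HO by $\beta(t)=-ifst$. From now on, $b$ denotes the deviation from $\beta$. The Hamiltonian becomes $H_0(t)+H_1$, with
\begin{equation}
H_1=f\big[(\sigma-s)^\dagger b+(\sigma-s)b^\dagger\big],
\end{equation}
and the input fields are in the vacuum. Let $j_t(X)$ denote Heisenberg operators and let $\psi$ be the initial state. The equation of motion of $b$ gives
\begin{equation}\label{rho}
\rho(t):=\|j_t(b)\psi\|=f\,\Big\|\int_0^tj_{t'}(\sigma-s)\psi\,dt'\Big\| .
\end{equation}
We show that $\rho(T)=O(\sqrt T)$.

\subsection{Averaging the dipole}

Let $\mathcal DX=\sd X\sigma-\frac12\{\sd\sigma,X\}$. The quantum Langevin equation reads
\begin{equation}\label{langevin}
j_t(X)\psi=X(0)\psi+\int_0^tj_{t'}\big(\dot X+i[H_0+H_1,X]+2\gamma\mathcal DX\big)\psi\,dt'+\xi_t .
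\end{equation}
The It\^o isometry bounds the noise term by $\|\xi_t\|^2\le8\gamma t\,\sup\|X\|^2$. For time-dependent system operators, write $X\simeq X'$ if, with a numerical constant $C$ and for all $t$,
\begin{equation}
\Big\|\int_0^tj_{t'}(X-X')\psi\,dt'\Big\|\le C\Big[\frac1\gamma+\sqrt{\frac t\gamma}+\tau(\gamma+f)t+\tau f\int_0^t\rho\,dt'\Big].
\end{equation}
We need two facts.

(i) \emph{If $O(t)$ is a $\tau$-periodic TLS operator with $\|O\|\le3$, then $O\simeq\overline{o_0}+\overline{o_1}S$, where $o_0=\frac12\mathrm{Tr}\,O$ and $o_1=\frac12\mathrm{Tr}(SO)$.}

Complete $\bm m_0$ to an orthonormal frame with vectors $\bm e_2$ and $\bm e_3$. Set $S_0=1$, $S_1=S$ and $S_{2,3}=u(\bm e_{2,3}\cdot\bm\sigma)u^\dagger$, and expand $O=\sum_ko_kS_k$. Since $u(\tau)$ is a $\pi$ rotation about $\bm m_0$, the coefficients $o_2$ and $o_3$ change sign after each period and have zero mean. Hence
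\begin{equation}
X(t)=\sum_kS_k(t)\int_0^t(o_k-\overline{o_k})\,dt'
\end{equation}
has norm $O(\tau)$. It satisfies $\dot X+i[H_0,X]=O-\overline{o_0}-\overline{o_1}S$. It also commutes with $b$, so $\|[H_1,X]\varphi\|\le Cf\tau(\|b\varphi\|+\|\varphi\|)$. Inserting $X$ into Eq.~\eqref{langevin} proves (i).

(ii) \emph{$\mathcal DS\simeq0$.}

Let $\mathcal U$ be the unitary propagator of $H_0+H_1$ on the TLS and HO, and define
\begin{equation}
Q(t)=\tfrac i2\big[\mathcal U(t+\tau,t)-\mathcal U(t+\tau,t)^\dagger\big].
\end{equation}
Then $\|Q\|\le1$, and periodicity gives $Q(t)=\mathcal U(t,0)Q(0)\mathcal U(t,0)^\dagger$. In the interaction picture defined by $\mathcal U$, the operator $Q$ is constant and all coefficients of the Langevin equation are bounded. Only the dissipative and noise terms of Eq.~\eqref{langevin} remain, so $\mathcal DQ\simeq0$.

Replacing $\mathcal U$ by $u$ in the definition of $Q$ gives $S$. Since $u$ commutes with $b$, Duhamel's formula yields
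\begin{equation}
\|(Q-S)\varphi\|\le Cf\tau\,(\|b\varphi\|+\|\varphi\|).
\end{equation}
The same estimate holds for $\mathcal D(Q-S)$, because $\sigma$ commutes with $b$. Thus $\mathcal DS\simeq\mathcal DQ$, which proves (ii).

Now $\mathcal DS=-\frac12(m_x\sigma_x+m_y\sigma_y)-m_z(Z+1)$. Facts (i) and (ii) give
\begin{equation}
0\simeq-\overline{m_z}-\tfrac12\big(1+\overline{m_z^2}\big)S ,
\end{equation}
that is, $S\simeq r$. Applying (i) to $\sigma$ then gives $\sigma\simeq\frac12(\overline{m_x}-i\,\overline{m_y})S\simeq s$. By Eq.~\eqref{rho} and Gr\"onwall's inequality,
\begin{equation}
\rho(T)\le Cf\Big[\frac1\gamma+\sqrt{\frac T\gamma}+\tau(\gamma+f)T\Big]e^{C\tau f^2T}=O(\sqrt T),
\end{equation}
since $\tau f^2T=\zeta$ is fixed.

\subsection{Ergotropy and photon number}

Undoing the displacement and using Eq.~\eqref{erg}, we obtain
\begin{equation}
W\ge\omega_b\big[f|s|T-O(\sqrt T)\big]^2 .
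\end{equation}
The mean photon number of the pulse is
\begin{equation}
\frac1\Gamma\int_0^T|\varepsilon|^2dt\le\frac{f^4T^3}{\Gamma}\left(\frac{|s|}{\sqrt3}+\frac{\pi}{w\zeta}\right)^2 .
\end{equation}
Choose $T$ so that the right-hand side equals $N$. Then
\begin{equation}
\liminf_{N\to\infty}\frac{W_{\rm cl}(N)}{\omega_b(\Gamma N/f)^{2/3}}\ge|s|^2\left(\frac{|s|}{\sqrt3}+\frac{\pi}{w\zeta}\right)^{-4/3}.
\end{equation}
As $\zeta\to\infty$, the right-hand side tends to $(3|s|)^{2/3}$. Letting $w\to0$ gives $(9/8)^{1/3}$, which proves Eq.~\eqref{lower}.

\section{Complete Storage and Minimum Time}\label{app:time}

An $N$-photon pulse reaches $\ket{g,N}$ only if every photon is absorbed and none is emitted. Between absorptions, the system evolves with the generator $-iH-\gamma\sd\sigma$, and
\begin{equation}
\bra{g,n}e^{(-iH-\gamma\sd\sigma)u}\ket{e,n-1}=-if\sqrt n\,G_n(u).
\end{equation}
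For a wave function $\phi$ normalized on the ordered region of Eq.~\eqref{fock}, the amplitude of $\ket{g,N}$ is therefore
\begin{equation}
\int\phi(t_1,\dots,t_N)\prod_{n=1}^Nif\sqrt{n\Gamma}\,G_n(t_{n+1}-t_n)\,dt_1\cdots dt_N .
\end{equation}
The Cauchy--Schwarz inequality shows that Eq.~\eqref{fock} is optimal. The optimal probability is $\eta^Nq_N(T)$, where
\begin{equation}
q_N(T)=\mathrm{Prob}[u_1+\dots+u_N\le T]
\end{equation}
and the $u_n$ are independent with densities $2\gamma nf^2G_n(u)^2$. The Laplace transforms of these densities are
\begin{equation}
\frac{4\gamma nf^2}{(\lambda+\gamma)(\lambda^2+2\gamma\lambda+4nf^2)} .
\end{equation}
Thus $u_n$ has mean $1/\gamma+\gamma/(2nf^2)$ and variance $1/\gamma^2+(\gamma^2-2nf^2)/(4n^2f^4)$. The sum has mean $N/\gamma+O(\ln N)$ and variance $O(N)$. Chebyshev's inequality gives the upper bound in Eq.~\eqref{tmin}.

Now let the coupling depend on time. The optimal probability is again the squared norm of the absorption kernel. The generator between absorptions is a symmetric matrix in the Fock basis. Transposing the kernel therefore shows that its squared norm is $\eta^Nq_N(T)$, where $q_N(T)$ is now the probability that $\ket{g,N}$ emits all $N$ photons within time $T$. The emission takes place at the total rate $2\gamma$, under the time-reversed coupling.

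For $\lambda>0$, apply the Lemma with vacuum input, $d=2N+2$, $z_0=e^{-\lambda}$, $\mathsf J=\mathsf Y=0$ and
\begin{equation}
\mathsf L=-\mathsf R^\dagger=\sqrt{2\gamma}\,e^{\lambda/2}\sigma,\qquad \mathsf F=-iH(t)-\gamma\sd\sigma-\tfrac12\gamma(e^\lambda z-1)Z .
\end{equation}
At $z_0$ this is the emission dynamics, with each photon weighted by $e^{\lambda/2}$. On the boundary, $X_1=0$ and $X_0=\gamma(e^\lambda-1)$. Hence
\begin{equation}
q_N(T)\le d^2\exp\big[\gamma T(e^\lambda-1)-\lambda N\big].
\end{equation}
For $\gamma T<N$, the choice $e^\lambda=N/(\gamma T)$ gives
\begin{equation}
q_N(T)\le(2N+2)^2\exp\!\left[-\frac{(N-\gamma T)^2}{2N}\right].
\end{equation}
Requiring $q_N(T)\ge q$ gives the lower bound in Eq.~\eqref{tmin}.

\end{document}
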